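\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, latexsym, amssymb}

\title{Integrality in the second cohomology of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcounter{definitionnum}
\newenvironment{definition}{\addvspace{12pt}\refstepcounter{definitionnum}
\noindent{\bf Definition \arabic{definitionnum}.}}{\par\addvspace{12pt}}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}

\begin{document}

\maketitle

\begin{abstract}
Suppose $G$ is a finitely presented group and $H$ is a finitely generated subgroup. Assume that some finite index subgroup of $H$ either is an ascending HNN extension of a finitely generated group, or maps onto $\mathbb Z$ and contains no free group of rank 2. We prove that every eigenvalue of a matrix over $\mathbb ZH$ acting on $H^2(G,\mathbb CG)$ is an algebraic integer, and that no non-zero finitely generated $\mathbb ZH$-submodule of $H^2(G,\mathbb ZG)$ is divisible by a prime. In particular one may take $H=G$ for any finitely presented ascending HNN extension of a finitely generated group, with no assumption on its base or its depth. Both conclusions are predicted by the conjecture that $H^2(G,\mathbb ZG)$ is always free abelian. We do not settle that conjecture. The main tool is a subexponential bound on the signed multiplicities of an iterated edge substitution.
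\end{abstract}

\section{Introduction}

This paper concerns a question usually attributed to H. Hopf: is $H^2(G,\mathbb ZG)$ free abelian for every finitely presented group $G$? This cohomology group is countable and torsion free (\cite{G}, 13.7.1). F. T. Farrell \cite{Far74} showed that it is $0$, $\mathbb Z$ or infinitely generated when $G$ has an element of infinite order. By work of R. Geoghegan and M. Mihalik \cite{GM85}, it is free abelian exactly when $G$ has semistable first homology at $\infty$.

The most direct way to obtain a counterexample would be to find one relation $c=2\lambda c$, where $c$ is a non-zero class and $\lambda\in\mathbb ZG$. Then $c=2^n\lambda^nc$ for all $n$, and $H^2(G,\mathbb ZG)$ contains $\mathbb Z[1/2]$. Finitely generated groups can have such classes, and the lamplighter group does (Example \ref{Lamp}). Our main theorem excludes them in every finitely presented group, for large families of elements $\lambda$.

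\begin{theorem}\label{Main}
Suppose $G$ is a finitely presented group and $H$ is a finitely generated subgroup of $G$. Assume that $H$ has a subgroup of finite index which either

(a) is an ascending HNN extension of a finitely generated group, or

(b) maps onto $\mathbb Z$ and contains no free group of rank $2$.

\noindent Then the following hold.
\begin{enumerate}
\item Every eigenvalue of an $n\times n$ matrix over $\mathbb ZH$, acting on $H^2(G,\mathbb CG)^n$, is an algebraic integer.
\item If $D$ is a finitely generated $\mathbb ZH$-submodule of $H^2(G,\mathbb ZG)$ and $pD=D$ for some prime $p$, then $D=0$.
\end{enumerate}
\end{theorem}

The subgroup $H$ need not be finitely presented, and its torsion is unrestricted. For a single element of the group ring we obtain freeness.

\begin{corollary}\label{Cor}
Suppose $G$ is finitely presented and $\lambda\in\mathbb ZG$. Assume either that $G$ is an ascending HNN extension of a finitely generated group, or that the support of $\lambda$ generates an elementary amenable group. Then every finitely generated $\mathbb Z[\lambda]$-submodule of $H^2(G,\mathbb ZG)$ is free abelian.
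\end{corollary}

Most earlier work on Hopf's question treats one class of groups at a time; see the survey \cite{Manual}. Mihalik and E. Swenson \cite{MS} showed that, for a 1-ended relatively hyperbolic group with locally connected boundary, freeness passes from 1-ended finitely presented peripheral subgroups to the whole group. M. Haulmark and Mihalik \cite{HM} proved the analogue for the fundamental group at $\infty$. A. Dasgupta and G. C. Hruska \cite{DH} showed that connected boundaries are always locally connected.

Since the 1980's, finitely presented ascending HNN extensions of finitely generated groups have been proposed as a place to look for a group that is not semistable. Mihalik proved semistability when the base is finitely presented \cite{M85}, and later when the extension has bounded depth \cite{Depth}. The second paper also constructs presentations of unbounded depth and singles them out as the remaining case. The next theorem applies regardless of depth. It says that the linking numbers of distant loops (defined in \S\ref{Link}) cannot gain factors of $p$ at a steady rate, as they do in the mapping telescope that defines the $p$-adic solenoid.

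\begin{theorem}\label{Asc}
Suppose $G$ is a finitely presented ascending HNN extension of a finitely generated group, and $X$ is the universal cover of a finite simplicial $2$-complex with fundamental group $G$. Let $c$ be an integral cocycle on $X$ representing a class in $H^2(G,\mathbb ZG)$. Suppose there are a prime $p$, a vertex $\ast$ and a constant $C$ with the following property: for every $n\geq1$, each loop avoiding the ball $B(\ast,Cn)$ has linking number with $c$ divisible by $p^n$. Then $c$ represents $0$.
\end{theorem}

These results fall short of answering Hopf's question, even for ascending HNN extensions. A positive answer would give Theorem \ref{Asc} with $Cn$ replaced by an arbitrary function of $n$. Our proof does not reach classes whose divisibility increases that slowly.

The proofs compare two absolute values. A relation such as $c=p\lambda c$ makes distant linking numbers exponentially small $p$-adically. We show that suitable linking numbers are subexponential in the ordinary absolute value, so they must vanish. The new ingredient is this second estimate, which comes from Theorem \ref{Growth}. Pushing edges along the stable letter is the method of \cite{M85} and \cite{Depth}. The tree used in case (b) is adapted from R. Bieri and R. Strebel \cite{BS80}. The form of the first conclusion of Theorem \ref{Main} parallels the algebraic eigenvalue results of \cite{DLMSY} for $\ell^2(G)$, which we do not use.

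Section \ref{CorP} deduces Corollary \ref{Cor} from the main theorem. Section \ref{Link} describes $H^2(G,\mathbb ZG)$ by cochains and reduces the problem to one about graphs. The growth estimate is proved in Section \ref{Sub} and is applied to ascending HNN extensions in Section \ref{AscP}. Section \ref{NoFree} treats case (b), and Section \ref{MainP} completes the proof of Theorem \ref{Main}.

\section{The Proof of Corollary \ref{Cor}}\label{CorP}

We first show that the eigenvalues of $\lambda$ on $H^2(G,\mathbb CG)$ are algebraic integers. If $G$ is an ascending HNN extension of a finitely generated group, apply Theorem \ref{Main} with $H=G$.

Otherwise let $H$ be the elementary amenable group generated by the support of $\lambda$. If $H$ is finite, then $\lambda$ satisfies a monic integer polynomial. If $H$ is infinite, it has a finite index subgroup that maps onto $\mathbb Z$. To see this, consider the groups in which every infinite finitely generated subgroup has that property. They include the finite groups and the abelian groups, and they are closed under extensions and directed unions. Hence they include all elementary amenable groups \cite{Chou}. Since $H$ contains no free group of rank 2, case (b) of Theorem \ref{Main} applies.

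Now let $A\subset H^2(G,\mathbb ZG)$ be a finitely generated $\mathbb Z[x]$-module, where $x$ acts as $\lambda$. Let $T$ be its $\mathbb Z[x]$-torsion submodule. As $\mathbb Z[x]$ is Noetherian, $T$ is finitely generated over $\mathbb Z[x]$, and $T\otimes\mathbb Q$ is finite dimensional. The characteristic polynomial of $x$ on $T\otimes \mathbb Q$ has algebraic integers as its roots, so it is a monic integer polynomial. It annihilates $T$, since $T$ is torsion free as an abelian group. Hence $T$ is a finitely generated free abelian group.

The finitely generated torsion free $\mathbb Z[x]$-module $A/T$ embeds in a free $\mathbb Z[x]$-module, and so is free abelian. Therefore $A$ is free abelian.

\section{Second Cohomology and Linking Numbers}\label{Link}

From now on $X$ is the universal cover of a finite simplicial 2-complex with fundamental group $G$. Paths and loops are edge paths and edge loops. A 1-cochain is evaluated on a path by summing over its oriented edges. We write $d$ for the coboundary operator.

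Let $R$ be $\mathbb Z$ or a subfield of $\mathbb C$. By a {\it cocycle} we mean a finitely supported $R$-valued 2-cochain on $X$ that vanishes on every 2-cycle. Then $H^2(G,RG)$ is the group of cocycles modulo the coboundaries of finitely supported 1-cochains (see \cite{Brown}, VIII.7), and $G$ acts by translation. In particular,
$$H^2(G,RG)=H^2(G,\mathbb ZG)\otimes R.$$
The torsion free group $H^2(G,\mathbb ZG)$ embeds in each of these groups.

The {\it linking number} of a loop $\gamma$ with a cocycle $c$ is the value of $c$ on any 2-chain bounded by $\gamma$. If $c=d\beta$, where $\beta$ may have infinite support, the linking number is $\beta(\gamma)$. Only finitely many translates of a given loop have non-zero linking number with $c$.

Fix a number field $\mathbb K$ of degree $m$, with ring of integers $\mathcal O$. Let $|\cdot|$ be an extension to $\mathbb K$ of a $p$-adic absolute value, and let $\hat{\mathbb K}$ be the completion. Let $\|x\|$ be the largest modulus of a complex conjugate of $x\in\mathbb K$. A non-zero element of $\mathcal O$ divides its norm, which is a non-zero integer. This gives Liouville's inequality:
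\begin{equation}\label{Liou}
|x|\geq \|x\|^{-m}\qquad\hbox{for all }0\ne x\in\mathcal O.
\end{equation}
Only the case $\mathbb K=\mathbb Q$ is needed for Theorem \ref{Asc} and for the second conclusion of Theorem \ref{Main}.

\begin{definition}
Let $H$ be a finitely generated group, with word length $l$. An {\it $H$-graph} is a graph on which $H$ acts, freely on the unoriented edges and with finitely many orbits of edges. Vertex stabilizers may be infinite. A {\it map} of $H$-graphs is an equivariant map that takes vertices to vertices and edges to (possibly trivial) paths.
\end{definition}

Under a map of $H$-graphs, each edge occurs in the images of only finitely many edges. Hence finitely supported cochains pull back to finitely supported cochains.

\begin{definition}
A $\hat{\mathbb K}$-valued 1-cochain $\beta$ on an $H$-graph is {\it admissible} if:

(A1) For each edge $e$ there are constants $C$ and $0<\theta<1$ such that $|\beta(ge)|\leq C\theta^{l(g)}$ for all $g\in H$.

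(A2) For each loop $\gamma$, we have $\beta(\gamma)\in\mathcal O$.

(A3) For each loop $\gamma$, we have $\beta(g\gamma)=0$ for all but finitely many $g\in H$.

\noindent We call $\beta$ {\it trivial} if $\beta=\alpha+dy$, where $\alpha$ is finitely supported and $y$ is an arbitrary function on the vertices.
\end{definition}

The pullback of an admissible cochain under a map of $H$-graphs is admissible. The pullback of a trivial cochain is trivial.

Suppose $H\leq G$ is finitely generated and $\mathcal E$ is a union of finitely many $H$-orbits of edges of $X$. A {\it carrier} for $\mathcal E$ is a connected $H$-invariant subcomplex $N\subset X$, with finitely many $H$-orbits of cells, that contains $\mathcal E$ and every triangle with an edge in $\mathcal E$. Carriers exist because $H$ is finitely generated.

\begin{lemma}\label{Round}
Suppose $c$ is a cocycle with values in $\mathcal O$ and $c=d\beta$, where $\beta$ is supported on $\mathcal E$ and satisfies (A1). Let $N$ be a carrier for $\mathcal E$. Then $\beta$ is admissible on the $1$-skeleton $N^1$. If $\beta$ is trivial on $N^1$, then $c$ represents $0$ in $H^2(G,\mathbb KG)$.
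\end{lemma}

\begin{proof}
Conditions (A2) and (A3) hold because $\beta(\gamma)$ is a linking number. Suppose $\beta=\alpha+dy$ on $N^1$, with $\alpha$ finitely supported. Let $B\subset\hat{\mathbb K}$ be the finite set of values taken by $y$ at the endpoints of edges in the support of $\alpha$. Choose $\epsilon>0$ smaller than the distance between any two points of $B$. The open balls of radius $\epsilon$ partition $\hat{\mathbb K}$, and each contains at most one point of $B$. Let $\psi:\hat{\mathbb K}\to\hat{\mathbb K}$ be constant on each of these balls and fix $B$ pointwise. On $N^1$ put
$$b=\alpha+d(\psi\circ y).$$
If $\alpha(e)\neq0$, then $b(e)=\beta(e)$. If $\alpha(e)=0$ and $|\beta(e)|<\epsilon$, then $b(e)=0$. So $b$ is supported on $\mathcal E$, and by (A1) its support is finite.

Extend $b$ by zero to $X$. On triangles of $N$ we have $db=d\beta$, since $b-\beta$ is a coboundary on $N$. On the other triangles both $db$ and $d\beta$ vanish. Hence $db=c$. Composing $b$ with a $\mathbb K$-linear retraction $\hat{\mathbb K}\to\mathbb K$ finishes the proof.
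\end{proof}

The next example shows that finite presentability of $G$ is needed in Theorem \ref{Main}. It is not used in the proofs.

\begin{example}\label{Lamp}
{\rm Let $L=\mathbb Z_2\wr\mathbb Z=\langle a,t\rangle$. Write its elements as pairs $(x,n)$, where $x$ is the finite set of lit lamps and $n$ is the position. For a finitely generated group, $H^2(L,\mathbb ZL)$ consists of the integer valued homomorphisms on the cycles of the Cayley graph that satisfy (A3), modulo those given by finitely supported cochains.

For $k\geq 0$, let $\beta_k$ be the indicator of the $t$-edges that begin at the vertices $(x,k)$ with $x\subset\{1,\ldots,k\}$. Put $\beta=\sum_k2^k\beta_k$. Then $\beta_{k+1}=\lambda\beta_k$ for $\lambda=(1+tat^{-1})t$, and so
$$\beta=\beta_0+2\lambda\beta.$$
Suppose a loop of length less than $k$ meets the support of $\beta_k$. Then the lamps in positions $\leq 0$ are off throughout the loop. Along this loop, $-\beta_k$ is the coboundary of the indicator of $\{(x,n):n\leq k,\ x\subset(-\infty,k]\}$. So $\beta_k$ vanishes on all loops of length less than $k$. Each $\beta_k$ is finitely supported, and hence $\beta$ satisfies (A3). Its class $c$ satisfies $c=2\lambda c$.

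For $k\geq1$, consider the loop at $(\{k\},0)$ with label $(at^{k+1}at^{-k-1})^2$. It stays at distance at least $k$ from the identity, and $\beta$ takes the value $-2^k$ on it. Therefore $c\neq0$.}
\end{example}

\section{Edge Substitutions}\label{Sub}

In this section $Z$ is an $H$-graph and $\phi:H\to\mathbb Z$ is an epimorphism. Each edge $e$ is given an integer {\it height} $h(e)$, in such a way that $h(ge)=\phi(g)+h(e)$. A path is {\it level} if all its edges have the same height.

\begin{definition}
A {\it substitution} is a map of $H$-graphs $f:Z\to Z$ such that every edge of $f(e)$ has height $h(e)+1$. We apply $f$ to paths by concatenation, without cancellation.
\end{definition}

The path $f^k(e)$ may have exponential length and may cross a given edge exponentially often. The next theorem bounds a signed count of such crossings.

\begin{theorem}\label{Growth}
Suppose $f$ is a substitution and $\omega$ is an $\mathcal O$-valued $1$-cochain on $Z$ such that:

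(i) only finitely many edges of height $0$ lie in the support of $\omega$;

(ii) $\omega(e)=\omega(f(e))$ whenever $h(e)<0$;

(iii) for each level loop $\gamma$, we have $\omega(g\gamma)=0$ for all but finitely many $g\in H$.

\noindent Then there are numbers $M_k\geq1$ with $M_k^{1/k}\to1$ such that $\|\omega(e)\|\leq M_k$ for every edge $e$ of height $-k$.
\end{theorem}

The idea is the following. A long path that returns to the support of $\omega$ nearly closes up into a loop. Once a given piece of $f^j(e)$ has produced such a loop, (iii) lets us use that one loop as a shortcut at all sufficiently low heights.

\begin{proof}
For $k\geq0$, let $N_k$ be the maximum of $\|\omega(\mu)\|$ over all edges $e$ of height $-k$ and all subpaths $\mu$ of $f^k(e)$. This is finite by (i), since the paths $f^k(e)$ have bounded length. Put $M_k=\max\{1,N_0,\ldots,N_k\}$. From (ii) we get:

\medskip
\noindent $(\ast)$ If $h(e)=-k$ and $0\leq i\leq k$, then $\|\omega(a)\|\leq N_k$ for each subpath $a$ of $f^i(e)$.
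\medskip

\noindent In particular $\|\omega(e)\|\leq M_k$ when $h(e)=-k$.

Let $F$ be the finite set of edges of height 0 in the support of $\omega$. Choose $D$ so that any two endpoints of edges of $F$ that are joined by a level path of height 0 are joined by one of length at most $D$.

\medskip
\noindent{\bf Claim.} {\it For each $j\geq1$ there is $k_j$ such that $N_{k+j}\leq(4+D)M_k$ for all $k\geq k_j$.}
\medskip

Fix $j$. A {\it segment} is a subpath $\pi=(e_1,\ldots,e_r)$, with $r\geq2$, of some path $f^j(e)$. Write $\pi^\circ=(e_2,\ldots,e_{r-1})$. There are only finitely many $H$-orbits of segments.

Say that $\pi$ {\it closes at time $i$} if there are a terminal subpath $a$ of $f^i(e_1)$, an initial subpath $a'$ of $f^i(e_r)$, and a path $z$ of length at most $D$, such that
$$\gamma=(a,\ f^i(\pi^\circ),\ a',\ z)$$
is a loop with all its edges at height $h(e_1)+i$. This property is invariant under $H$. From each orbit of segments that close at some time, choose one representative $\pi$, and fix one choice of $i,a,a',z$ and $\gamma$ for it.

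Only finitely many loops $\gamma$ have been chosen. By (iii) there is $k_j$, larger than all the chosen times $i$, such that $\omega(g\gamma)=0$ whenever the corresponding segment $g\pi$ has height $-k\leq-k_j$. For such $g$, condition (ii) gives
$$\omega(g\pi^\circ)=\omega(gf^i(\pi^\circ))=-\omega(ga)-\omega(ga')-\omega(gz).$$
By $(\ast)$, each of the first two terms on the right has norm at most $N_k$. The edges of $gz$ have height $-(k-i)$, so the last term has norm at most $DN_{k-i}$. We conclude that if a segment $\pi$ has height $-k\leq-k_j$ and closes at any time at all, then
\begin{equation}\label{Short}
\|\omega(\pi^\circ)\|\leq(2+D)M_k.
\end{equation}

Now let $k\geq k_j$, let $h(e)=-(k+j)$, and let $\mu$ be a subpath of $f^{k+j}(e)=f^k(f^j(e))$ with $\omega(\mu)\neq0$. We may shorten $\mu$, without changing $\omega(\mu)$, so that its first and last edges lie in $F$. If $\mu$ is a subpath of $f^k(e_1)$ for a single edge $e_1$ of $f^j(e)$, then $\|\omega(\mu)\|\leq N_k$. Otherwise there is a segment $\pi=(e_1,\ldots,e_r)$ of height $-k$ with
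$$\mu=(b,\ f^k(\pi^\circ),\ b'),$$
where $b$ is a terminal subpath of $f^k(e_1)$ and $b'$ is an initial subpath of $f^k(e_r)$. By the choice of $D$, the endpoints of $\mu$ are joined by a level path of height 0 and length at most $D$. So $\pi$ closes at time $k$, and (\ref{Short}) applies. Hence
$$\|\omega(\mu)\|\leq \|\omega(b)\|+\|\omega(\pi^\circ)\|+\|\omega(b')\|\leq(4+D)M_k.$$
This proves the Claim.

Applying the Claim to $1,\ldots,j$, we find that $M_{k+j}\leq(4+D)M_k$ for all sufficiently large $k$. Therefore $\limsup M_k^{1/k}\leq(4+D)^{1/j}$. The constant $D$ does not depend on $j$, and so $M_k^{1/k}\to1$.
\end{proof}

We use the theorem in the following form.

\begin{corollary}\label{Gap}
Suppose $f$ is a substitution and $\omega$ is a $\hat{\mathbb K}$-valued $1$-cochain on $Z$ satisfying condition (iii) of Theorem \ref{Growth}. Assume also that:

(1) $\sup\{|\omega(e)|:h(e)=k\}\to0$ as $k\to+\infty$;

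(2) $\omega(e)-\omega(f(e))$ always lies in $\mathcal O$, and is zero for all but finitely many $e$.

\noindent Then $\omega$ takes values in $\mathcal O$, vanishes at all sufficiently large heights, and has finite support at each height. Moreover, there are $M_k\geq1$ with $M_k^{1/k}\to1$ such that every edge $e$ of height $-k$ with $\omega(e)\ne0$ satisfies
$$\|\omega(e)\|\leq M_k\quad\hbox{ and }\quad|\omega(e)|\geq M_k^{-m}.$$
\end{corollary}

\begin{proof}
Put $\Delta(e)=\omega(e)-\omega(f(e))$. By (1) and the ultrametric inequality, $\omega(f^k(e))\to0$. Hence $\omega(e)=\sum_{k\geq0}\Delta(f^k(e))$, and this is a finite sum. So $\omega$ takes values in $\mathcal O$, and it vanishes at heights above the support of $\Delta$. Each edge occurs in $f(e)$ for only finitely many $e$. Downward induction on the height then shows that the support is finite at each height.

After adding a constant to $h$, the hypotheses of Theorem \ref{Growth} hold. That theorem gives the first inequality, and (\ref{Liou}) gives the second.
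\end{proof}

\section{The Proof of Theorem \ref{Asc}}\label{AscP}

\begin{proposition}\label{AscTriv}
Suppose $H$ is an ascending HNN extension of a finitely generated group, and $Y$ is a connected $H$-graph on which $H$ acts freely. Then every admissible cochain on $Y$ is trivial.
\end{proposition}

\begin{proof}
Let $V=\langle S\rangle$ be the base, with $S$ finite, and let $t$ be the stable letter, so that $t^{-1}Vt\subset V$. Let $\Gamma$ be the Cayley graph of $H$, with an edge $(g,s)$ from $g$ to $gs$ for each $s\in S\cup\{t\}$.

\medskip
\noindent{\bf Step 1.} {\it We may assume $Y=\Gamma$.}

Choose maps of $H$-graphs $\kappa:Y\to\Gamma$ and $\iota:\Gamma\to Y$. Choose, equivariantly, a path $\rho_x$ from each vertex $x$ of $Y$ to $\iota\kappa(x)$. For an edge $e$ from $x$ to $y$, let $\gamma_e$ be the loop $(e,\rho_y,\iota\kappa(e)^{-1},\rho_x^{-1})$. If $\beta$ is admissible on $Y$, then
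$$\beta(e)=\beta(\gamma_e)+(\kappa^*\iota^*\beta)(e)+\beta(\rho_x)-\beta(\rho_y).$$
The first term is finitely supported by (A3), and the last two terms form a coboundary. So $\beta$ is trivial if the admissible cochain $\iota^*\beta$ is trivial.

\medskip
\noindent{\bf Step 2.} {\it Clearing the $t$-edges.}

Let $\beta$ be admissible on $\Gamma$. Define $\phi:H\to\mathbb Z$ by $\phi(V)=0$ and $\phi(t)=1$. Give the vertex $g$ and the $S$-edges $(g,s)$ the height $\phi(g)$. Let $Z$ be the subgraph consisting of all vertices and all $S$-edges. For each $s\in S$, fix an $S$-word representing $t^{-1}st$. Define a substitution on $Z$ by setting $f(g)=gt$ and letting $f(g,s)$ be the path at $gt$ labeled by this word. Put
$$u(g)=\sum_{i\geq0}\beta(gt^i,t)\qquad\hbox{and}\qquad\omega=\beta+du.$$
The series converges by (A1), and $\omega$ vanishes on every $t$-edge. Hence $\omega(e)-\omega(f(e))$ is the value of $\beta$ on the loop formed by $e$, $f(e)$ and two $t$-edges. There are finitely many orbits of these loops, so condition (2) of Corollary \ref{Gap} holds. Condition (1) follows from (A1), since $l(g)\geq|\phi(g)|$. Condition (iii) follows from (A3). Thus the corollary applies to $\omega$ on $Z$. Let $M_k$ be the numbers it provides.

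\medskip
\noindent{\bf Step 3.} {\it For large $k$, the cochain $\omega$ vanishes on all level loops of height $-k$.}

Let $0<\eta\leq1$. By (A1), the edges of $\Gamma$ with $|\beta(e)|\geq\eta$ lie in a ball of radius $O(1+\log(1/\eta))$. So there is a constant $C_1$ such that there are at most $C_1\eta^{-C_1}$ of them.

If $|u(g)|\geq\eta$, then the line $g\langle t\rangle$ contains such an edge. Each of these lines has exactly one vertex of each height. Therefore:

\medskip
\noindent $(\ast\ast)$ At each height, at most $C_1\eta^{-C_1}$ vertices $g$ satisfy $|u(g)|\geq\eta$.
\medskip

Suppose an $S$-edge $e$ of height $-k$ has $\omega(e)\neq0$. Then $|\omega(e)|\geq\eta$ for $\eta=M_k^{-m}$. So either $|\beta(e)|\geq\eta$, or $|u|\geq\eta$ at an endpoint of $e$. It follows that there are at most $C_2M_k^{mC_1}$ such edges, where $C_2$ does not depend on $k$.

Now let $\gamma$ be an embedded level loop of height $-k$. Then $\omega(\gamma)\in\mathcal O$, and
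$$\|\omega(\gamma)\|\leq C_2M_k^{mC_1+1},\qquad |\omega(\gamma)|=|\beta(\gamma)|\leq C_3\theta^k,$$
with $C_3$ and $\theta<1$ coming from (A1). Since $M_k^{1/k}\to1$, inequality (\ref{Liou}) forces $\omega(\gamma)=0$ once $k$ is large. The required size of $k$ does not depend on $\gamma$, and embedded loops generate all cycles. This completes Step 3.

\medskip
\noindent{\bf Step 4.} {\it The cochain $\omega$ is trivial.}

Fix $k_0$ so large that Step 3 applies to it, and that $\omega(e)=\omega(f(e))$ at heights below $-k_0$. At height $-k_0$ we can write $\omega=dw$. The support of $\omega$ at this height is finite, so we may choose $w$ to take only finitely many values. Extend $w$ to lower heights by the rule $w(g)=w(gt)$. Then $\omega=dw$ at every height $\leq-k_0$, and $w$ takes no new values.

Choose $0<\epsilon\leq1$ smaller than the distance between any two distinct values of $w$. Choose $k_1\geq k_0$ so that $|\beta(e)|<\epsilon$ for all $S$-edges $e$ of height $-k_1$. Let $A$ be the set of vertices of height $-k_1$ with $|u|\geq\epsilon$. It is finite by $(\ast\ast)$.

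On a coset $gV$ of height $-k_1$ we have $d(w-u)=\beta$. By the ultrametric inequality, any two values of $w-u$ on $gV$ are less than $\epsilon$ apart. So $w$ is constant on $gV-A$. Subtracting a constant on each coset, we obtain a function $w'$ on the vertices of height $-k_1$, supported on $A$, with $dw'=\omega$ at that height.

Extend $w'$ downward by $w'(g)=w'(gt)$ and upward by zero. Then $\omega-dw'$ vanishes on all edges with both endpoints at heights $\leq-k_1$. Among the remaining edges, it can be non-zero only on the $t$-edges that begin in $A$, and on the finitely many $S$-edges of height greater than $-k_1$ in the support of $\omega$. Hence $\omega$ is trivial, and so is $\beta$.
\end{proof}

\begin{proof} (of Theorem \ref{Asc})
Take $H=G$ and $\mathbb K=\mathbb Q$. Let $\ell$ be the homomorphism on the 1-cycles of $X$ given by linking number with $c$. Let $X_n$ be the subgraph of $X^1$ spanned by the vertices outside $B(\ast,Cn)$. We construct integral 1-cochains $b_1,b_2,\ldots$ such that $b_n$ vanishes on $X_n$ and
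$$\ell\equiv b_1+pb_2+\cdots+p^{n-1}b_n\pmod{p^n}$$
on all cycles.

Suppose $b_1,\ldots,b_{n-1}$ have been found, and put
$$\ell'=p^{-(n-1)}(\ell-b_1-\cdots-p^{n-2}b_{n-1}).$$
The cycles form a direct summand of the 1-chains, so the reduction of $\ell'$ modulo $p$ is given by a 1-cochain. By hypothesis this cochain vanishes on the cycles of $X_n$. After subtracting a coboundary it vanishes on $X_n$. Let $b_n$ be an integral lift of the result, with the same support.

The $p$-adic cochain $\beta=\sum_np^{n-1}b_n$ satisfies (A1), and $d\beta=c$. Apply Lemma \ref{Round}, with $N=X$, together with Proposition \ref{AscTriv}. We find that $c$ represents 0 in $H^2(G,\mathbb QG)$, and hence in $H^2(G,\mathbb ZG)$.
\end{proof}

\section{Subgroups Containing No Free Group of Rank 2}\label{NoFree}

Example \ref{Lamp} shows that Proposition \ref{AscTriv} fails for the lamplighter group. So in case (b) we must use the simply connected complex $X$ in which the carrier lies.

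\begin{proposition}\label{FreeTriv}
Suppose $H\leq G$ is finitely generated, maps onto $\mathbb Z$, and contains no free group of rank $2$. Let $\mathcal E$ be a union of finitely many $H$-orbits of edges of $X$, and let $N$ be a carrier for $\mathcal E$. Then every admissible cochain $\beta$ on $N^1$ that is supported on $\mathcal E$ is trivial.
\end{proposition}

Fix an epimorphism $\phi:H\to\mathbb Z$, with kernel $K$, and an element $t$ with $\phi(t)=1$. Let $\Phi$ be the graph obtained from $N^1$ by deleting the open edges of $\mathcal E$. It has finitely many $H$-orbits of components, and each component is cocompact under its stabilizer. Call a component {\it flat} if its stabilizer lies in $K$, and {\it steep} otherwise.

Let $Y$ be the $H$-graph obtained from $N^1$ by collapsing each steep component to a point, called a {\it steep vertex}. All other vertices of $Y$ have trivial stabilizer. The cochain $\beta$ descends to $Y$. It is admissible there, since each loop in $Y$ lifts to a loop in $N^1$ after inserting paths in $\Phi$. It suffices to show that $\beta$ is trivial on $Y$.

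\begin{lemma}\label{Cycles}
The group $H_1(Y)$ is generated by the images of the boundaries of triangles of $N$, together with the cycles in flat components.
\end{lemma}

\begin{proof}
Let $\xi$ be a $\mathbb Q/\mathbb Z$-valued 1-cochain on $Y$ that vanishes on these cycles. It is enough to show that $\xi$ is a coboundary. After subtracting a coboundary, we may assume that $\xi$ vanishes on the flat components. It is then supported on $\mathcal E$, and we extend it by zero to $X$.

Every triangle with an edge in $\mathcal E$ lies in $N$, so $d\xi=0$ on $X$. Since $X$ is simply connected, $\xi=dy$. The function $y$ is constant on each component of $\Phi$, and so it descends to $Y$.
\end{proof}

Choose a finite connected subgraph $Q\subset Y$ with the following properties.
\begin{enumerate}
\item $HQ=Y$ and $Q\cap tQ\neq\emptyset$.
\item The image of the boundary of each triangle of $N$ lies in a translate of $Q$.
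\item Each flat component lies in $gKQ$ for some $g\in H$.
\end{enumerate}
For an interval $I$ of integers, let $Y_I$ be the union of the graphs $gQ$ with $\phi(g)\in I$. The graph $\bigcup_{n\in I}t^nQ$ is connected and its $K$-translates cover $Y_I$. So $K$ permutes the components of $Y_I$ transitively.

The next lemma is the argument of Bieri and Strebel \cite{BS80}, adapted to allow steep vertices.

\begin{lemma}\label{Half}
After replacing $(\phi,t)$ by $(-\phi,t^{-1})$ if necessary, the graph $Y_{[0,\infty)}$ is connected, and for some $L\geq0$ each component of $Y_{(-\infty,L]}$ contains exactly one component of $Y_{[0,L]}$.
\end{lemma}

\begin{proof}
Choose $L$ so large that $\phi(g)\leq L$ whenever $Q$ and $gQ$ share an edge or a vertex that is not steep. The stabilizer of a steep vertex maps onto a finite index subgroup of $\mathbb Z$, and there are finitely many orbits of steep vertices. So we may also assume that $Y_{[0,L]}$ contains every steep vertex. Put
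$$Y^+=Y_{[0,\infty)},\qquad Y^-=Y_{(-\infty,L]},\qquad Y^0=Y_{[0,L]}.$$
Then $Y=Y^+\cup Y^-$ and $Y^+\cap Y^-=Y^0$.

Let $T$ be the bipartite graph whose vertices are the components of $Y^+$ and of $Y^-$, and whose edges are the components of $Y^0$. It is connected. By Lemma \ref{Cycles} and the choice of $Q$, the group $H_1(Y)$ is generated by $H_1(Y^+)$ and $H_1(Y^-)$. The Mayer--Vietoris sequence then shows that $T$ is a tree.

The group $K$ acts transitively on the edges of $T$ and preserves the two types of vertices. Hence $K=K^+\ast_{K^0}K^-$, where $K^0$ is the stabilizer of a component $P$ of $Y^0$, and $K^\pm$ is the stabilizer of the component of $Y^\pm$ containing $P$ (see \cite{Serre}). Since $K$ contains no free group of rank 2, either $K^0$ equals one of the groups $K^\pm$, or it has index 2 in both.

In the second case $K=\langle K^0,a,b\rangle$ for two elements $a$ and $b$. Choose a finite interval $I\supset[0,L]$ such that $P$, $aP$ and $bP$ lie in one component of $Y_I$. This component is $K$-invariant, and so $Y_I$ is connected. After translating $I$, we see that $Y^0$ is connected for a larger choice of $L$. For that choice we are in the first case.

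Reversing $\phi$ interchanges the roles of $Y^+$ and $Y^-$, up to translation. So we may assume $K^0=K^-$. Then $K=K^+$, and both assertions follow.
\end{proof}

\begin{proof} (of Proposition \ref{FreeTriv})
We consider two cases.

\medskip
\noindent{\bf Case 1.} {\it There is no steep vertex.}

Here $Y=N^1$, and $H$ acts freely on $Y$. Let $P^-$ be the component of $Y_{(-\infty,L]}$ containing $Q$, and let $V$ be its stabilizer in $K$. By Lemma \ref{Half}, $V$ is also the stabilizer of a component of $Y_{[0,L]}$. It acts freely and cocompactly on that component, so $V$ is finitely generated.

The graph $tP^-$ is a component of $Y_{(-\infty,L+1]}$ that meets $Q$. Hence $P^-\subset tP^-$ and $V\subset tVt^{-1}$. The graphs $t^nP^-$ exhaust $Y$, and therefore $K=\bigcup_{n\geq 0}t^nVt^{-n}$. So $H$ is an ascending HNN extension of $V$, and Proposition \ref{AscTriv} applies.

\medskip
\noindent{\bf Case 2.} {\it There is a steep vertex.}

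Choose an equivariant height function $h$ on the edges of $Y$. Choose, equivariantly, a path $\rho_x$ from each vertex $x$ to a steep vertex $\bar x$, taking the trivial path when $x$ is steep.

By Lemma \ref{Half}, each graph $Y_{[n,\infty)}$ is connected, and it contains every steep vertex. So for each edge $e$ from $x$ to $y$ there is a path $\pi_e=(e_1,\ldots,e_r)$ from $\bar x$ to $\bar y$ with $h(e_i)>h(e)$ for all $i$. Choose these paths equivariantly. Let $J\geq 0$ be an upper bound for the numbers $j_i=h(e_i)-h(e)-1$.

Define an $H$-graph $Z$ as follows. Its vertices are the steep vertices. For each edge $e$ of $Y$ from $x$ to $y$ and each $0\leq j\leq J$, it has an edge $e^{(j)}$ from $\bar x$ to $\bar y$, of height $h(e)-j$. Define a substitution $f$ on $Z$, fixing every vertex, by
$$f(e^{(j)})=e^{(j-1)}\ \hbox{ for }j\geq1,\qquad f(e^{(0)})=(e_1^{(j_1)},\ldots,e_r^{(j_r)}).$$

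Let $\omega$ be the pullback of $\beta$ under the map $Z\to Y$ that sends $e^{(j)}$ to $(\rho_x^{-1},e,\rho_y)$. Then $\omega$ is admissible. By (A1) there are constants $C$ and $\theta<1$ such that $|\omega|\leq C\theta^{k}$ on edges of height $\pm k$, for all $k\geq0$. Since $f$ fixes the vertices, each edge forms a loop with its image under $f$. So (A2) and (A3) give the remaining hypotheses of Corollary \ref{Gap}.

By that corollary, a non-zero value of $\omega$ at height $-k$ would give $M_k^{-m}\leq C\theta^k$. This is impossible for large $k$. Since $\omega$ vanishes at large heights and has finite support at each height, $\omega$ is finitely supported. Finally, for an edge $e$ of $Y$ from $x$ to $y$,
$$\beta(e)=\omega(e^{(0)})+\beta(\rho_x)-\beta(\rho_y).$$
Hence $\beta$ is trivial.
\end{proof}

\section{The Proof of Theorem \ref{Main}}\label{MainP}

Both conclusions come from the following statement.

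\begin{theorem}\label{Inj}
Let $G$ and $H$ be as in Theorem \ref{Main}. Suppose $\Lambda$ is an $n\times n$ matrix over $\mathbb KH$, and every coefficient $x\in\mathbb K$ of every entry of $\Lambda$ satisfies $|x|<1$. Then $1-\Lambda$ is injective on $H^2(G,\mathbb KG)^n$.
\end{theorem}

\begin{proof}
Let $c=(c_1,\ldots,c_n)$ be a vector of cocycles representing an element of the kernel. After multiplying by a positive integer, we may assume that the $c_i$ take values in $\mathcal O$. There is a vector $b$ of finitely supported 1-cochains with $c-\Lambda c=db$. Put
$$\beta=(\beta_1,\ldots,\beta_n)=\sum_{k\geq0}\Lambda^kb.$$
Choose $\theta<1$ bounding the absolute values of the coefficients of $\Lambda$, and $r\geq 1$ bounding the lengths of the group elements that occur in $\Lambda$. By the ultrametric inequality, the values of $\Lambda^kb$ and of $\Lambda^kc$ have absolute value $O(\theta^k)$. The support of $\Lambda^kb$ lies in the translates of the support of $b$ by elements of $H$ of length at most $rk$.

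So the series converges and $d\beta=c$. Each $\beta_i$ is supported on finitely many $H$-orbits of edges and satisfies (A1). These two properties persist when $H$ is replaced by a subgroup of finite index. We may therefore assume that $H$ itself satisfies (a) or (b).

Let $\mathcal E$ be the union of these orbits of edges, and let $N$ be a carrier for $\mathcal E$. By Lemma \ref{Round}, each $\beta_i$ is admissible on $N^1$. It is trivial there, by Proposition \ref{AscTriv} in case (a) and by Proposition \ref{FreeTriv} in case (b). By Lemma \ref{Round} again, each $c_i$ represents 0.
\end{proof}

For the first conclusion of Theorem \ref{Main}, let $\Lambda$ be an $n\times n$ matrix over $\mathbb ZH$ and put $W=H^2(G,\mathbb QG)^n$. Suppose $\Lambda w=\alpha w$ with $0\neq w\in W\otimes\mathbb C$. Write $w=\sum_iw_i\otimes z_i$, where $w_i\in W$ and the complex numbers $z_i$ are linearly independent over $\mathbb Q$. Applying $\mathbb Q$-linear functionals $\mathbb C\to\mathbb Q$ to the equation $\Lambda w=\alpha w$ shows that the span $W_0$ of the $w_i$ is invariant under $\Lambda$. So $\alpha$ is algebraic, and it has an eigenvector in $W_0\otimes\mathbb K$, where $\mathbb K=\mathbb Q(\alpha)$.

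If $\alpha$ is not an algebraic integer, then $|\alpha|>1$ for some extension to $\mathbb K$ of some $p$-adic absolute value. Theorem \ref{Inj} then applies to $\alpha^{-1}\Lambda$. This is a contradiction, because $1-\alpha^{-1}\Lambda$ kills the eigenvector.

For the second conclusion, let $c_1,\ldots,c_n$ generate $D$ over $\mathbb ZH$. Since $D=pD$, the vector $c=(c_1,\ldots,c_n)$ satisfies $c=p\Lambda c$ for some matrix $\Lambda$ over $\mathbb ZH$. Apply Theorem \ref{Inj} to $p\Lambda$, with $\mathbb K=\mathbb Q$ and the $p$-adic absolute value. Each $c_i$ vanishes in $H^2(G,\mathbb QG)$, and hence in the torsion free group $H^2(G,\mathbb ZG)$. Therefore $D=0$, and Theorem \ref{Main} is proved.

\end{document}
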